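\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\val}{\operatorname{val}}

\title{Weak graph regularity with optimal bounds in quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an $\epsilon$-regular Frieze--Kannan partition of an $n$-vertex graph into $2^{O(\epsilon^{-2})}$ parts can be found deterministically in $O(n^2)$ time, where the implied constants do not depend on $\epsilon$. Both bounds are optimal. For every $\delta>0$, we also approximate the graph in the spectral norm by $O(\epsilon^{-2})$ weighted complete bipartite graphs, again the optimal number, in time $O(\epsilon^{-\delta}n^2+\epsilon^{-O_\delta(1)})$.

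The same method deterministically estimates the number of copies of a $k$-vertex graph up to an additive error $\epsilon n^k$ in time $(k/\epsilon)^{O(1)}n^2$.
\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma \cite{Sz} describes any graph, up to a small error, by a bounded amount of data. The bound is of tower type, which limits its use in algorithms. Frieze and Kannan \cite{FK} found a weaker form of the lemma which has reasonable bounds and is still strong enough for many purposes. This paper is about how quickly their approximation can be computed without randomness.

We begin with the definitions. For a weighted graph $G$ on an $n$-element set $V$, let $A_G$ be its adjacency matrix, $e_G(S,T)=\one_S^\top A_G\one_T$, and $d(G)=e_G(V,V)/n^2$. The \emph{cut distance} between two weighted graphs on $V$ is
\[
d_\square(G,G')=\max_{S,T\subseteq V}|e_G(S,T)-e_{G'}(S,T)|/n^2 .
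\]
Given a partition $\cP$ of $V$, let $G_\cP$ be obtained by averaging $A_G$ over each product of two parts. Then $\cP$ is an \emph{$\epsilon$-regular Frieze--Kannan partition} if $d_\square(G,G_\cP)\le\epsilon$. It is \emph{equitable} if the sizes of its parts differ by at most one. Let $K_{S,T}$ be the weighted graph with adjacency matrix $\one_S\one_T^\top+\one_T\one_S^\top$, and identify a real number with the constant graph of that weight.

Frieze and Kannan proved that every graph is within cut distance $\epsilon$ of a linear combination of $r=O(\epsilon^{-2})$ graphs $K_{S,T}$. Overlaying the sets gives a $2\epsilon$-regular partition with $2^{O(\epsilon^{-2})}$ parts. Conlon and Fox \cite{CF} showed that $2^{\Omega(\epsilon^{-2})}$ parts may be needed, so neither bound can be improved.

The algorithms in \cite{FK} are randomized. The semidefinite programming algorithm of Alon and Naor \cite{AN} for the cut norm gives $r=O(\epsilon^{-2})$ deterministically, but in a larger polynomial time in $n$. Dellamonica, Kalyanasundaram, Martin, R\"odl, and Shapira found a partition with $2^{O(\epsilon^{-7})}$ parts in time $\epsilon^{-6}n^{\omega+o(1)}$, where $\omega$ is the exponent of matrix multiplication \cite{DKMRS12}. They later reached time $2^{2^{\epsilon^{-O(1)}}}n^2$, with $2^{\epsilon^{-O(1)}}$ parts \cite{DKMRS15}. Fox, Lov\'asz, and Zhao \cite{FLZ} obtained a decomposition with $r=O(\epsilon^{-16})$ in time $\epsilon^{-O(1)}n^2$. Very recently, Ivan and Vladu \cite{IV} improved this to $r=O(\epsilon^{-2}\log^2(1/\epsilon))$, with coefficients of size $O(1/\epsilon)$, in time $\widetilde O(\epsilon^{-6}n^2+\epsilon^{-O(1)})$. Here $\widetilde O$ hides powers of $\log n$.

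In Section~\ref{sec:reg} we show that, for partitions, nothing need be lost in either the number of parts or the running time. Throughout, $0<\epsilon<1$, $n\ge2$, and logarithms are to base $2$.

\begin{theorem}\label{thm:partition}
Given $\epsilon$ and an $n$-vertex graph, an equitable $\epsilon$-regular Frieze--Kannan partition with $2^{O(\epsilon^{-2})}$ parts can be found deterministically in $O(n^2)$ time. Both implied constants are absolute.
\end{theorem}

This comes from an algorithm for decompositions with the optimal number of terms.

\begin{theorem}\label{thm:decomp}
For every $\delta>0$ there are a constant $C$ and a deterministic algorithm with the following property. Given $\epsilon$ and an $n$-vertex graph $G$, it finds, in time
\begin{equation}\label{eq:time}
O_\delta\Bigl(n^2+\frac{\epsilon^{-\delta}n^2}{\log n}+\epsilon^{-C}\Bigr),
\end{equation}
sets $S_1,T_1,\dots,S_r,T_r\subseteq V(G)$ and numbers $c_1,\dots,c_r\in[-\epsilon,\epsilon]$, with $r=O(\epsilon^{-2})$, such that
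\[
d_\square\bigl(G,\ d(G)+c_1K_{S_1,T_1}+\dots+c_rK_{S_r,T_r}\bigr)\le\epsilon .
\]
\end{theorem}

Thus the logarithmic factors in \cite{IV} disappear, and the exponent $6$ is replaced by any positive number. The time is $O(n^2)$ whenever $1/\epsilon$ is at most a fixed power of $\log n$. We do not know whether decompositions can be found in time $O(n^2+\epsilon^{-O(1)})$. Unlike those in \cite{FLZ}, our coefficients do not all have the same absolute value.

\begin{remark}
We use the standard word RAM, in which arithmetic on words of $\Theta(\log n)$ bits, including multiplication, takes constant time. This is the source of the denominator in \eqref{eq:time}. Graphs are given by adjacency matrices, and real inputs are stored in fixed point.
\end{remark}

\begin{remark}
Quadratic time is necessary. Fix $\epsilon\le1/8$, and suppose that an algorithm inspects at most $n^2/100$ pairs, sees no edge, and outputs a partition into boundedly many parts. Let $S$ contain half of each part, and let the edges of $G$ be the uninspected pairs inside $S$. Then $e_G(S,S)\ge(0.23-o(1))n^2$, while $e_{G_\cP}(S,S)\le(1/16+o(1))n^2$.
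\end{remark}

In Section~\ref{sec:count} we turn to the problem of estimating, deterministically, the number of copies of a $k$-vertex graph $H$ up to an error $\epsilon n^k$. Duke, Lefmann, and R\"odl \cite{DLR} did this in time $2^{(k/\epsilon)^{O(1)}}n^{\omega+o(1)}$. The algorithm of \cite{FLZ} takes time $\epsilon^{-O_H(1)}n^2$, with an exponent that is exponential in the size of $H$. We remove the dependence of the exponent on $H$. A \emph{labeled copy} is an injective homomorphism.

\begin{theorem}\label{thm:count}
For every $\delta>0$ there are a constant $C$ and a deterministic algorithm which, given $\epsilon$, a $k$-vertex graph $H$, and an $n$-vertex graph $G$, estimates the number of labeled copies of $H$ in $G$ to within $\epsilon n^k$ in time
\[
O_\delta\Bigl(kn^2+\frac{k(k/\epsilon)^{\delta}n^2}{\log n}+(k/\epsilon)^{C}\Bigr).
\]
\end{theorem}

\begin{remark}
In particular, there is an absolute constant $c>0$ such that the copies of any fixed $H$ can be counted to within $n^{k-c}$ in time $O(n^{2.1})$.
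\end{remark}

\section{Algorithmic weak regularity}\label{sec:reg}

As in \cite{FLZ,IV}, we control the spectral norm $\|\cdot\|$ of the error, which is stronger than controlling its cut norm. A \emph{cut sum} is a matrix written in the form $\sum_{i=1}^rc_i\one_{S_i}\one_{T_i}^\top$. Its \emph{width} is $r$ and its \emph{weight} is $\sum_i|c_i|$.

\begin{theorem}\label{thm:matrix}
For every $\delta>0$ there is a deterministic algorithm which, given $\epsilon$ and $A\in[-1,1]^{n\times n}$, finds in time \eqref{eq:time} a cut sum $\Gamma$ of width $O(\epsilon^{-2})$, with all coefficients in $[-\epsilon,\epsilon]$, such that $\|A-\Gamma\|\le\epsilon n$.
\end{theorem}

To deduce Theorem~\ref{thm:decomp}, take $A=A_G-d(G)\one\one^\top$. Since $A$ is symmetric, the matrix $(\Gamma+\Gamma^\top)/2$ of $\sum_i(c_i/2)K_{S_i,T_i}$ is also within $\epsilon n$ of $A$. Finally, $|\one_S^\top M\one_T|\le n\|M\|$ for every $n\times n$ matrix $M$.

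\begin{remark}
The weight $O(1/\epsilon)$ is optimal too. Let $q=\Theta(\epsilon^{-2})$ be a power of two with $\epsilon\sqrt q\le1/2$, and let $A$ be a balanced blow-up of a Hadamard matrix of order $q$. It has $q$ nonzero singular values, all equal to $n/\sqrt q$. Taking the inner product of $A$ with $\Gamma+(A-\Gamma)$ gives $n^2\le n^2\sum_i|c_i|/\sqrt q+\epsilon\sqrt q\,n^2$, so $\sum_i|c_i|\ge\sqrt q/2$.
\end{remark}

The algorithms of \cite{FLZ,IV} go through the whole matrix each time they add terms to the decomposition. We separate the work into two phases.
\begin{itemize}
\item First we find a few rows and a few columns whose spans capture $A$. This is the only phase that takes quadratic time. It amounts to computing Gram matrices of small blocks of rows, and these products are so oblong that they cost little more than reading the blocks.
\item From then on all matrices have low rank, and we can afford time $n(\epsilon^{-1}\log n)^{O(1)}$. We write the matrix as a cut sum, plus a matrix of small spectral norm, plus a remainder whose $L^6$ norm has dropped by a constant factor. We then recurse on the remainder. The widths form a geometric series, so no logarithm is lost.
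\end{itemize}
The second phase needs the rows and columns to have bounded $L^2$ norm, a condition whose importance was recognized in \cite{FLZ}. We do not maintain it. Instead, the $L^6$ bound shows that the offending rows and columns are so rare that they form cheaper subproblems.

It is convenient to normalize. For a finite set $I$, let $L^2(I)$ have inner product $\langle f,g\rangle=\E_{i\in I}f_ig_i$. A matrix $M$ on $I\times J$ acts from $L^2(J)$ to $L^2(I)$ by $(Mf)_i=\E_jM_{ij}f_j$. We write $M^*$ for its adjoint, $M_i$ for its rows, and $M^j$ for its columns. Products denote composition of these operators, except that products written with $\top$ are the ordinary ones. Put
\[
\|M\|_{\op}=\|M\|/\sqrt{|I||J|},\qquad \|M\|_p=(\E_{i,j}|M_{ij}|^p)^{1/p},
\]
so that $\|M\|_{\op}\le\|M\|_2\le\|M\|_6$. On $\R^d$ we use the ordinary dot product and length $|\cdot|$. Powers of two may have negative exponents.

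All our arithmetic is exact. Index sets have at most $n$ elements, and $b\ge\log n$. A matrix has \emph{size at most $b$} if it is stored as $XY^\top/N$, where $X,Y$ are integer matrices with at most $b$ columns, and $N$ and all entries have at most $b$ bits. A family of rational vectors has size at most $b$ if it is stored over a common denominator with $b$-bit integers, and has at most $b$ members or at most $b$ coordinates. A computation on such data is \emph{fast} if it takes time $nb^{O(1)}$.

The following operations are fast and have outputs of size $b^{O(1)}$: sums, compositions, entrywise products, restrictions, application to a vector, the squared norms of all rows, Gram--Schmidt orthogonalization of at most $b$ vectors, and the map $M\mapsto(M^*M+\eta^2)^{-1}M^*$ for a $b$-bit rational $\eta>0$. For the last one, it suffices to invert on the span of the columns of $Y$. Each operation reduces to sums over the index sets and to Gaussian elimination on matrices of order at most $b$. In loops, we will round to keep the sizes under control.

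The first phase is summarized by the next theorem.

\begin{theorem}\label{thm:sample}
Let $n$ and $\epsilon\le1/2$ be powers of two, and let the entries of $A\in[0,1]^{n\times n}$ be multiples of $\epsilon$. For every $\delta>0$, in time \eqref{eq:time} one can find sets of $(\epsilon^{-1}\log n)^{O(1)}$ rows and columns of $A$ such that the orthogonal projections $P,P'$ onto their respective spans satisfy
\[
\|A-P'AP\|_{\op}\le2\epsilon .
\]
In the same time one can compute $AP$ and $P'A$, with size $(\epsilon^{-1}\log n)^{O(1)}$.
\end{theorem}

Approximation by the span of sampled rows goes back to Frieze, Kannan, and Vempala \cite{FKV}. Liberty \cite{Lib} gave a deterministic low-rank sketch, which would use $O(\epsilon^{-2}n^2)$ arithmetic operations here. To do better we use a theorem of Lotti and Romani \cite{LR}: \emph{for every $\delta>0$ there is an integer $k$ such that an $m\times m^k$ matrix can be multiplied by an $m^k\times m$ matrix in $O(m^{k+1+\delta})$ arithmetic operations over $\mathbb Q$.} (See \cite{Uz} for a recent quantitative strengthening.) As usual, the algorithm is a recursion of depth $O(\log m)$ on one fixed bilinear identity. After clearing denominators, it therefore uses only integers that are $O(\log m)$ bits longer than a product of two inputs.

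\begin{lemma}\label{lem:gram}
Fix $\delta>0$, and let $m\ge\max\{2,\log n\}$ be an integer. Given $X,Y\in\{0,1,\dots,m\}^{m\times n}$, one can compute $XY^\top$ in time $O_\delta\bigl(mn(1+m^\delta/\log n)\bigr)+m^{O_\delta(1)}$.
\end{lemma}

\begin{proof}
We may assume $m\le n$. Take $k$ from the Lotti--Romani theorem with $\delta/2$. We combine it with Kronecker substitution. Let $g=\lceil\log n/\log m\rceil\le m$, and let $q$ be a power of two with $m^{k+3}<q\le2m^{k+3}$. Split the columns into chunks of $gm^k$, padding the last chunk with zeros. Index the columns of a chunk by pairs $(l,t)$ with $l\in[m^k]$ and $0\le t<g$, and put
\[
X'_{il}=\sum_tX_{i,(l,t)}q^t,\qquad Y'_{jl}=\sum_tY_{j,(l,t)}q^{g-1-t}.
\]
These integers have $O(\log n)$ bits. The $(i,j)$ entry of $X'Y'^\top$ is a polynomial in $q$ whose coefficients lie between $0$ and $gm^{k+2}<q$. So they are its digits in base $q$. The digit of $q^{g-1}$ is the contribution of the chunk to $(XY^\top)_{ij}$.

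A chunk takes time $O(gm^{k+1}+m^{k+1+\delta/2})$, and there are at most $1+n/(gm^k)$ chunks. The bound follows because $1/g=O(m^{\delta/2}/\log n)$.
\end{proof}

We choose the rows by repeated halving. The method is standard in discrepancy theory \cite{CM}, and its use for vectors known only through their inner products appears in \cite{KL,DM}.

\begin{lemma}\label{lem:halve}
Let $m\ge16$ be even, and let $\phi_1,\dots,\phi_N$ lie in the unit ball of a real inner product space. One can find a nonempty $R\subseteq[N]$ with $|R|\le m^2$ and
\[
\bigl\|\E_{i\in[N]}\phi_i-\E_{i\in R}\phi_i\bigr\|\le\frac{2\log N}{\sqrt m}.
\]
The procedure requests the Gram matrices of at most $2N/m$ blocks of $m$ vectors, and performs $O(Nm)$ further arithmetic operations on their entries.
\end{lemma}

\begin{proof}
Start with $R=[N]$, and repeat the following while $|R|>m^2$.
\begin{enumerate}[1.]
\item Discard fewer than $m$ indices so that $m$ divides $|R|$, and split $R$ into blocks of size $m$.
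\item Pair up the vectors of each block, and let $d_1,\dots,d_{m/2}$ be the differences within the pairs. Choose signs $s_t$ in turn so that $\langle s_td_t,\sum_{l<t}s_ld_l\rangle\le0$.
\item From the $t$-th pair, keep the vector that appears in $s_td_t$ with a plus sign.
\end{enumerate}
Step 1 moves the mean by at most $2/m$. In each block, $\|\sum_ts_td_t\|^2\le\sum_t\|d_t\|^2\le2m$, and step 3 moves the mean of the block by $\frac1m\sum_ts_td_t$. So one round moves the overall mean by at most $2/m+\sqrt{2/m}\le2/\sqrt m$. Each round at least halves $|R|$. Hence there are at most $\log N$ rounds and at most $2N/m$ blocks in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
We may assume $\delta\le1$. Put $m=4\epsilon^{-4}\log^2n$. Let $\phi_i\in L^2([n]^2)$ be the matrix $(A_{ij}A_{ij'})_{j,j'}$. Then
\[
\|\phi_i\|_2\le1,\qquad\langle\phi_i,\phi_{i'}\rangle=\langle A_i,A_{i'}\rangle^2,\qquad\E_i\phi_i=A^*A .
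\]
Lemma~\ref{lem:halve} gives a set $R$ of at most $m^2$ rows such that $\Phi=\E_{i\in R}\phi_i$ satisfies $\|A^*A-\Phi\|_{\op}\le\epsilon^2$. Let $P$ be the projection onto the span of these rows. As $\Phi(1-P)=0$,
\[
\|A(1-P)\|_{\op}^2=\|(1-P)(A^*A-\Phi)(1-P)\|_{\op}\le\epsilon^2 .
\]
The same procedure applied to $A^*$ gives $P'$ with $\|(1-P')A\|_{\op}\le\epsilon$. Now $A-P'AP=(1-P')A+P'A(1-P)$ has norm at most $2\epsilon$.

For the running time, apply Lemma~\ref{lem:gram}, with exponent $\delta/16$, to rows of the integer matrix $A/\epsilon$. The halving needs at most $2n/m$ products with $m$ rows. Another $\lceil n/m^2\rceil$ products with $m^2$ rows give $\langle A_i,A_{i'}\rangle$ for all $i\in[n]$ and $i'\in R$, and from these $AP$ is obtained by a fast computation. Columns are treated in the same way. The total time is
\[
O\bigl(n^2(1+m^{\delta/8}/\log n)\bigr)+nm^{O_\delta(1)}.
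\]
Here $m^{\delta/8}/\log n=O(\epsilon^{-\delta/2}/\sqrt{\log n})=O(1+\epsilon^{-\delta}/\log n)$. Also, for any constant $a$,
\begin{equation}\label{eq:absorb}
n(\epsilon^{-1}\log n)^{a}=O_a(n^{3/2}\epsilon^{-a})=O_a(n^2+\epsilon^{-4a}).
\end{equation}
This gives \eqref{eq:time}.
\end{proof}

We come to the second phase. To stay within the rationals, we use the following substitute for orthonormal coordinates.

\begin{lemma}\label{lem:coord}
Let $P$ be the orthogonal projection onto the span of $d$ given rational vectors in an $L^2$ space. A fast computation finds rational linear maps $\pi,\pi'$ into $\R^d$ such that
\[
\pi(f)\cdot\pi'(g)=\langle Pf,g\rangle,\qquad|\pi(f)|\le2\|f\|_2,\qquad|\pi'(g)|\le\|g\|_2 .
\]
\end{lemma}

\begin{proof}
Find an orthogonal basis $(e_t)$ of the span, and scale by powers of two so that $1\le\|e_t\|_2<2$. Put $\pi(f)_t=\langle f,e_t\rangle$ and $\pi'(g)_t=\langle g,e_t\rangle/\|e_t\|_2^2$. Set any unused coordinates to zero.
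\end{proof}

The next lemma is a fast form of Grothendieck's inequality for matrices of low rank. The truncation of $4$-wise independent sums is due to Alon and Naor \cite{AN}, who apply it to a nearly optimal solution of a semidefinite program. We solve no such program. When truncation fails, it produces a better vector solution, and we try again. Put $\kappa=512$.

\begin{lemma}\label{lem:round}
Let $Q$ be a matrix on $I\times J$, and let $(u_i)_{i\in I}$, $(v_j)_{j\in J}$ be vectors in the unit ball of $\R^d$, where $d\le b$ and all the data have size at most $b$. A fast computation finds $x\in\{\pm1\}^I$ and $y\in\{\pm1\}^J$ with
\[
\kappa\,\E_{i,j}Q_{ij}x_iy_j\ge\E_{i,j}Q_{ij}\,u_i\cdot v_j .
\]
\end{lemma}

\begin{proof}
For two families of vectors in any inner product space, write $\val(f,g)=\E_{i,j}Q_{ij}\langle f_i,g_j\rangle$. Let $\nu_0=\val(u,v)$. If $\nu_0\le0$, take $y=\one$ and one of $x=\pm\one$. Otherwise $\nu_0\ge2^{-O(b)}$, while $L=b4^b$ bounds the entries of $Q$. We show how to do one of two things, given families in the unit ball of $\R^d$, $d\le b$, with value $\nu\ge\nu_0$. Either we find signs of value at least $\nu/\kappa$, or we find new such families with value at least $2\nu$ and size $O(b)$. Since the value never exceeds $L$, the first outcome occurs within $O(b)$ rounds.

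Construct a multiset $\Omega\subseteq\{\pm1\}^d$ of $d^{O(1)}$ points whose coordinates are uniform and $4$-wise independent \cite{ABI}. Define $f_i,g_j\in L^2(\Omega)$ by $f_i(\xi)=u_i\cdot\xi$ and $g_j(\xi)=v_j\cdot\xi$. Then $\val(f,g)=\nu$, and each of these functions has second moment at most $1$ and fourth moment at most $3$. Let $\bar f_i,\bar g_j$ be their truncations to $[-16,16]$. Pointwise, $|f_i-\bar f_i|\le f_i^2/64$. Hence $\|f_i-\bar f_i\|_2\le1/32$, and likewise for $g_j$. We have
\[
\nu=\val(\bar f,\bar g)+\val(f-\bar f,g)+\val(\bar f,g-\bar g).
\]

Suppose that the first term is at least $\nu/2$. Then we can find $\xi\in\Omega$ with $\E_{i,j}Q_{ij}\bar f_i(\xi)\bar g_j(\xi)\ge\nu/2$. Let $x_i$ be the sign of $\E_jQ_{ij}\bar g_j(\xi)$, and then let $y_j$ be the sign of $\E_iQ_{ij}x_i$. These signs have value at least $\nu/(2\cdot16^2)=\nu/\kappa$.

Otherwise one of the other two terms is at least $\nu/4$. Multiplying its small family by $32$ gives families $f',g'$ in the unit ball of $L^2(\Omega)$ with value at least $8\nu$. Write $Q=XY^\top/N$. Then
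\[
\val(f',g')=\frac1N\sum_t\bigl\langle\E_iX_{it}f'_i,\ \E_jY_{jt}g'_j\bigr\rangle .
\]
So the value is unchanged if every $f'_i$ is projected onto the span of the at most $b$ vectors $\E_iX_{it}f'_i$. Apply Lemma~\ref{lem:coord} to this span. The vectors $\pi(f'_i)/2$ and $\pi'(g'_j)$ have at most $b$ coordinates, lie in the unit ball, and have value at least $4\nu$. Round their coordinates toward zero to multiples of $2^{-p}$. They stay in the unit ball, and the value changes by at most $2L\sqrt b\,2^{-p}$. This is at most $\nu_0$ for a suitable $p=O(b)$.
\end{proof}

We use this to carry out the greedy version of Maurey's sampling argument \cite{Pis,DGDS} in $L^6$.

\begin{lemma}\label{lem:maurey}
Let $u_i,v_j$ be as in Lemma~\ref{lem:round}, let $B_{ij}=u_i\cdot v_j$, and let $s\le b$ be a positive integer. A fast computation finds sign vectors $x_1,y_1,\dots,x_s,y_s$ with
\[
\Bigl\|B-\frac\kappa s\sum_{t=1}^sx_ty_t^\top\Bigr\|_6\le\frac{2^{11}}{\sqrt s}.
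\]
\end{lemma}

\begin{proof}
For any matrices $Z,\Delta$ with $Z\ne0$,
\begin{equation}\label{eq:smooth}
\|Z+\Delta\|_6^2\le\|Z\|_6^2+2\|Z\|_6^{-4}\,\E_{i,j}Z_{ij}^5\Delta_{ij}+5\|\Delta\|_6^2 .
\end{equation}
Indeed, let $h(z)=\|Z+z\Delta\|_6^2$. If $Z+z\Delta$ never vanishes, then H\"older's inequality gives
\[
h''(z)\le10\|Z+z\Delta\|_6^{-4}\,\E_{i,j}(Z+z\Delta)_{ij}^4\Delta_{ij}^2\le10\|\Delta\|_6^2 .
\]
If it vanishes for some $z$, then $h''=2\|\Delta\|_6^2$ everywhere. Taylor's theorem now gives \eqref{eq:smooth}.

Let $Z_0=0$. Given $Z_{t-1}$, apply Lemma~\ref{lem:round} to its entrywise fifth power to obtain $x_t,y_t$. Put $\Delta=B-\kappa x_ty_t^\top$ and $Z_t=Z_{t-1}+\Delta$. The middle term in \eqref{eq:smooth} is at most zero, and $\|\Delta\|_6\le\kappa+1$. Hence $\|Z_s\|_6^2\le5s(\kappa+1)^2\le2^{22}s$. All the matrices $Z_t=tB-\kappa\sum_{l\le t}x_ly_l^\top$ and their entrywise fifth powers have size $b^{O(1)}$.
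\end{proof}

We can now describe one round of the second phase.

\begin{lemma}\label{lem:step}
Let $\eta\le\rho$ be powers of two, and let $M$ be a matrix whose rows and columns have $L^2$ norm at most $\rho$. Let $P,P'$ be orthogonal projections, each onto the span of at most $d$ given vectors, such that $\|M-P'MP\|_{\op}\le\eta$. Suppose that these vectors, $MP$, and $P'M$ are given with size at most $b$, and that $d,\rho/\eta,|\log\rho|\le b$. A fast computation finds a cut sum $\Gamma$ of width $O(\rho^2/\eta^2)$ and weight $O(\rho^2/\eta)$, and a matrix $D$, such that
\[
\|M-\Gamma-D\|_{\op}\le5\eta,\qquad\|D\|_6\le\rho/128 .
\]
The factors of $D$ have $d+O(\rho^2/\eta^2)$ columns, and its integers have $O(1+\log d+|\log\rho|+|\log\eta|)$ bits.
\end{lemma}

\begin{proof}
Put $K=P'MP$, $F=M-K$, and $W=(K^*K+\eta^2)^{-1}K^*$. The singular value decomposition of $K$ shows that
\[
\|W\|_{\op}\le\frac1{2\eta},\qquad\|KW\|_{\op},\|WK\|_{\op}\le1,\qquad\|K-KWK\|_{\op}\le\frac\eta2 .
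\]
Therefore
\[
M-MWM=(K-KWK)+F-KWF-FWK-FWF
\]
has operator norm at most $4\eta$.

Since $W=PWP'$, the $(i,j)$ entry of $MWM$ is $\langle PM_i,WP'M^j\rangle$. The first vector is a row of $MP$ and has norm at most $\rho$. The second is a column of $WP'M$ and has norm at most $\rho/(2\eta)$. With $\pi,\pi'$ from Lemma~\ref{lem:coord}, let
\[
u_i=\frac1{2\rho}\,\pi(PM_i),\qquad v_j=\frac{2\eta}\rho\,\pi'(WP'M^j),\qquad\gamma=\frac{\rho^2}\eta .
\]
These vectors lie in the unit ball of $\R^d$, and $(MWM)_{ij}=\gamma\,u_i\cdot v_j$. Round their coordinates toward zero to multiples of $2^{-p}$, where $p$ is the least integer with $2\gamma\sqrt d\,2^{-p}\le\eta$. The matrix $B$ of dot products of the rounded vectors satisfies $\|M-\gamma B\|_{\op}\le5\eta$.

Apply Lemma~\ref{lem:maurey} with $s=2^{36}\rho^2/\eta^2$, enlarging $b$ polynomially. Let
\[
\Gamma=\frac{\gamma\kappa}s\sum_tx_ty_t^\top,\qquad D=\gamma B-\Gamma .
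\]
Then $\|D\|_6\le2^{11}\gamma/\sqrt s=\rho/128$. Each $x_ty_t^\top$ is a signed sum of four matrices $\one_S\one_T^\top$, so $\Gamma$ has width $4s$ and weight $4\kappa\gamma$. The last assertion is immediate from the formula for $D$.
\end{proof}

\begin{lemma}\label{lem:recursion}
Let $|I|,|J|,\rho,\tau$ be powers of two with $\rho/\tau,|\log\rho|\le b$. Let $D$ be a matrix on $I\times J$ of size at most $b$, with $\|D\|_6\le\rho$. A fast computation finds a cut sum $\Gamma$ of width $O(\rho^2/\tau^2)$ and weight $O(\rho^2/\tau)$ such that $\|D-\Gamma\|_{\op}\le\tau$.
\end{lemma}

\begin{proof}
On input $(D,\rho,\tau)$, we proceed as follows.
\begin{enumerate}[1.]
\item If $\rho\le\tau$, return the empty sum.
\item Let $I'$ consist of the $\lfloor2^{-24}|I|\rfloor$ rows of largest $L^2$ norm, and define $J'$ in the same way for columns. Let $M$ be $D$ with these rows and columns set to zero. Let $D_1$ be the restriction of $D$ to $I'\times J$. Let $D_2$ be its restriction to $I\times J'$, with the rows in $I'$ set to zero.
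\item Apply Lemma~\ref{lem:step} to $M$, with $16\rho$ in place of $\rho$ and with $\eta=\tau/32$. Here $P,P'$ project onto the column spans of the two factors of $M$, so that $M=P'MP$. Call the outputs $\Gamma_0$ and $D_0$.
\item Recurse on $(D_0,\rho/8,\tau/4)$, $(D_1,16\rho,2^{10}\tau)$, and $(D_2,16\rho,2^{10}\tau)$, skipping any matrix with an empty index set. Return the sum of $\Gamma_0$ and the results, extended by zero to $I\times J$.
\end{enumerate}

We first check the hypotheses. Since $\E_i\|D_i\|_2^6\le\rho^6$, at most a $16^{-6}=2^{-24}$ fraction of the rows have norm greater than $16\rho$. The same holds for columns, so step 3 is legitimate, and it gives $\|D_0\|_6\le\rho/8$. If $I'$ is nonempty, then $|I'|=2^{-24}|I|$ is a power of two and $\|D_1\|_6\le16\rho$. The same applies to $D_2$.

The matrix $D$ is the sum of $M$ and the extensions of $D_1,D_2$. Extension by zero multiplies $\|\cdot\|_{\op}$ by $2^{-12}$. By induction on $\rho/\tau$, the total error is at most $5\tau/32+3\cdot\tau/4\le\tau$.

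The three recursive calls multiply $\rho^2/\tau^2$ by $1/4$, $2^{-12}$, and $2^{-12}$. They multiply $\rho^2/\tau$ by $1/16$, $1/4$, and $1/4$. In both cases the factors add up to at most $9/16$. So the total width and weight are at most $16/7$ times the bounds for $\Gamma_0$ in step 3.

Finally, $\rho/\tau$ at least halves in every call. So the depth is $O(\log b)$, and there are $b^{O(1)}$ calls. From one level to the next, $\rho$ and $\tau$ change by bounded factors, and the number of columns in the factors grows by $O(b^2)$. Restriction does not lengthen the integers, and Lemma~\ref{lem:step} resets their length. Thus every matrix has size $b^{O(1)}$, and the whole computation is fast.
\end{proof}

It remains to put the two phases together.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Let $\epsilon'$ be the power of two with $\epsilon/96<\epsilon'\le\epsilon/48$. Pad $(A+\one\one^\top)/2$ with zeros to a square matrix $A'$ whose order is a power of two less than $2n$. Round its entries down to multiples of $\epsilon'$ to get $A''$, so that $\|A'-A''\|_{\op}\le\epsilon'$.

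Apply Theorem~\ref{thm:sample} to $A''$ and $\epsilon'$. Then apply Lemma~\ref{lem:step} to $A''$ with $\rho=1$ and $\eta=2\epsilon'$, and Lemma~\ref{lem:recursion} to the resulting $D$ with $\rho=1$ and $\tau=\epsilon'$. We obtain a cut sum $\Gamma'$ of width $O(\epsilon^{-2})$ and weight $O(1/\epsilon)$ with $\|A'-\Gamma'\|_{\op}\le12\epsilon'$. The two lemmas are applied with $b=(\epsilon^{-1}\log n)^{O(1)}$, so by \eqref{eq:absorb} the total time is \eqref{eq:time}.

Restrict $\Gamma'$ to the original rows and columns, and put $\Gamma=2\Gamma'-\one\one^\top$. Then $\|A-\Gamma\|\le48\epsilon'n\le\epsilon n$. Split each term with coefficient $c$ into $\lceil|c|/\epsilon\rceil$ equal terms. Since the weight is $O(1/\epsilon)$, this adds only $O(\epsilon^{-2})$ terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
If $\epsilon^{-2}>\log n$, output the partition into singletons. It has fewer than $2^{\epsilon^{-2}}$ parts and no error. Otherwise apply Theorem~\ref{thm:matrix} to $A=A_G$, with $\delta=1$ and error parameter $\epsilon_0=\epsilon/6$. In this range \eqref{eq:time} is $O(n^2)$.

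Let $\cP$ be the common refinement of the $2r$ sets. It has $t\le4^r$ parts and is found in time $O(nr)=O(n\log n)$. Write $M_\cP$ for the matrix obtained by averaging $M$ over products of parts. Averaging multiplies $M$ on both sides by an orthogonal projection, so it does not increase the spectral norm. As $\Gamma_\cP=\Gamma$, the matrix $B=A_\cP$ satisfies $\|A-B\|\le2\epsilon_0n$.

Let $t'=\lceil t/\epsilon_0^2\rceil=2^{O(\epsilon^{-2})}$. If $t'\ge n$, output the singletons. Otherwise list the vertices part by part, and cut the list into an equitable partition $\cQ$ with $t'$ intervals. At most $t$ intervals meet more than one part of $\cP$, and together they contain at most $2\epsilon_0^2n$ vertices. The matrix $B-B_\cQ$ has entries in $[-1,1]$ and vanishes outside the corresponding rows and columns. So its Frobenius norm is at most $2\epsilon_0n$. Therefore
\[
\|A-A_\cQ\|\le\|A-B\|+\|B-B_\cQ\|+\|(B-A)_\cQ\|\le6\epsilon_0n=\epsilon n,
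\]
and $\cQ$ is $\epsilon$-regular.
\end{proof}

\section{Approximating subgraph counts}\label{sec:count}

The counting algorithm of \cite{FLZ} replaces the edges of $H$ by decompositions one at a time, and the recursion branches at every edge. We instead expose the vertices of $H$ one at a time, and use Lemma~\ref{lem:halve} to keep only a short list of partial maps. This resembles the derandomized particle filter of \cite{LLB}. The key point is that the required inner products factor over the unexposed vertices, because no constraint involves more than two vertices.

We state this part in multipartite form. Given finite sets $V_1,\dots,V_k$ and functions $A_{ab}\colon V_a\times V_b\to[-1,1]$ for $a<b$, put
\[
t=\E_{x\in V_1\times\dots\times V_k}\prod_{a<b}A_{ab}(x_a,x_b).
\]

\begin{theorem}\label{thm:csp}
Given $\epsilon$ and tables of rational values for the functions $A_{ab}$, one can deterministically approximate $t$ to within $\epsilon$ in time polynomial in $1/\epsilon$ and the length of the input.
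\end{theorem}

\begin{proof}
Let $N=\max_a|V_a|$. Choose an even $m\ge16$ with $2k\log(m^2N)/\sqrt m\le\epsilon$. We can take $m=O((k\log(2N)/\epsilon)^3)$.

For $0\le i\le k$, let $U_i=V_{i+1}\times\dots\times V_k$. For $x\in V_1\times\dots\times V_i$, define $\phi_x,w_i\in L^2(U_i)$ by
\[
\phi_x(y)=\prod_{a<b\le i}A_{ab}(x_a,x_b)\prod_{a\le i<b}A_{ab}(x_a,y_b),\qquad w_i(y)=\prod_{i<a<b}A_{ab}(y_a,y_b).
\]
Both have norm at most $1$, and $\phi_x(y)w_i(y)$ is the full product at $(x,y)$. Although $U_i$ is exponentially large, the inner product
\[
\langle\phi_x,\phi_{x'}\rangle=\prod_{a<b\le i}A_{ab}(x_a,x_b)A_{ab}(x'_a,x'_b)\ \prod_{b>i}\Bigl(\E_{z\in V_b}\prod_{a\le i}A_{ab}(x_a,z)A_{ab}(x'_a,z)\Bigr)
\]
can be computed exactly in polynomial time.

Let $L_0$ consist of the empty tuple. For $i=1,\dots,k$, apply Lemma~\ref{lem:halve} to the vectors $\phi_x$ with $x\in L_{i-1}\times V_i$, and let $L_i$ be the set that it returns. Each step handles at most $m^2N$ vectors, so it takes polynomial time. Put $t_i=\E_{x\in L_i}\langle\phi_x,w_i\rangle$. Then $t_0=t$, and $t_k$ is an explicit average over at most $m^2$ tuples. We output $t_k$.

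By definition, $t_{i-1}=\E_{x\in L_{i-1}\times V_i}\langle\phi_x,w_i\rangle$. So the Cauchy--Schwarz inequality gives
\[
|t_i-t_{i-1}|\le\bigl\|\E_{x\in L_i}\phi_x-\E_{x\in L_{i-1}\times V_i}\phi_x\bigr\|_2\le\frac{2\log(m^2N)}{\sqrt m}\le\frac\epsilon k .
\]
Summing over $i$ shows that $|t_k-t|\le\epsilon$.
\end{proof}

To reach the running time in Theorem~\ref{thm:count}, we first shrink the sets $V_i$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Assume $\delta\le1$. Let $V(H)=[k]$, $A=A_G$, and $V_1=\dots=V_k=V(G)$. For edges $ab$ of $H$, put $A_{ab}=A$.

Suppose that $n<3k^2/\epsilon$. For non-edges $ab$, let $A_{ab}(x,y)$ be the indicator of $x\ne y$. Then $tn^k$ is the number of labeled copies, and Theorem~\ref{thm:csp} takes time $(k/\epsilon)^{O(1)}$.

Otherwise, put $A_{ab}=1$ for non-edges. Now $tn^k$ counts homomorphisms, of which at most $\binom k2n^{k-1}\le\epsilon n^k/3$ are not injective. Let $m=2\lceil18(k\log n/\epsilon)^2\rceil$. For $i=1,\dots,k$ in turn, we replace $V_i$ by a subset of size at most $m^2$, as follows.

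Let $U=\prod_{j\ne i}V_j$, using the current sets. For $x\in V_i$, define $\psi_x\in L^2(U)$ by $\psi_x(y)=\prod_{j:\,ij\in E(H)}A(x,y_j)$. The current value of $t$ is $\E_x\langle\psi_x,w\rangle$, where $w$ is the product over the edges of $H$ that avoid $i$. Replace $V_i$ by the subset that Lemma~\ref{lem:halve} gives for the vectors $\psi_x$. Since $\|w\|_2\le1$, this changes $t$ by at most $2\log n/\sqrt m\le\epsilon/(3k)$. After the $k$ replacements, apply Theorem~\ref{thm:csp} with error $\epsilon/3$, which takes time $m^{O(1)}$, and multiply the result by $n^k$. The total error is at most $\epsilon n^k$.

For the running time of a replacement, note that
\[
\langle\psi_x,\psi_{x'}\rangle=\prod_{j:\,ij\in E(H)}\E_{z\in V_j}A(x,z)A(x',z).
\]
The factors with $j<i$ are averages over at most $m^2$ vertices, and we compute them directly. The factors with $j>i$ all equal $\langle A_x,A_{x'}\rangle$. One application of Lemma~\ref{lem:gram}, with exponent $\delta/4$, provides these for a whole block of $m$ vertices. There are at most $2n/m$ blocks, so a replacement takes time
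\[
O\bigl(n^2(1+m^{\delta/4}/\log n)\bigr)+nm^{O_\delta(1)}.
\]
We have $m^{\delta/4}/\log n=O(1+(k/\epsilon)^\delta/\log n)$. Summing over the $k$ replacements, and using \eqref{eq:absorb} with $\epsilon/k$ in place of $\epsilon$, gives the stated bound.
\end{proof}

\end{document}
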